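\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\OC}{\mathrm{OC}}
\newcommand{\CO}{\mathrm{CO}^0}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CC}{\mathrm{CC}}

\begin{document}

\title[The monotone generation criterion at a single slope]{The monotone generation criterion\\ at a single slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

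\begin{abstract}
We give a short proof of the generation criterion of Ritter and Smith, for the wrapped and compact Fukaya categories of monotone symplectic manifolds. The main step is algebraic: every Hochschild class of the wrapped category has a representative of one fixed slope, in which each boundary arc carries an integer label. On such cycles the Cardy relation is proved with closed one-forms, as it is for compact Lagrangians. The proof uses no double telescope, no coproduct on the telescope, no module structure on Hochschild homology, and no eigenvalue splitting of the open-closed map.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preamble}
Abouzaid \cite{Ab} showed that a collection of Lagrangians split-generates the wrapped Fukaya category of a Liouville manifold once the open-closed map on its Hochschild homology hits the unit. His proof uses quadratic Hamiltonians and rescaling by the Liouville flow. A monotone manifold has no global Liouville flow, so Ritter and Smith \cite{RS} work instead with the telescope of Abouzaid and Seidel \cite{AS}, which assembles the Floer complexes of linear Hamiltonians of all integer slopes. They obtain a monotone criterion by carrying each of the required operations through this telescope at the chain level. We show that one can leave the telescope before doing any geometry.

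\subsection{The generation criterion}
Let $M$ be a monotone symplectic manifold, either closed or convex at infinity. Let $\Lambda$ be the Novikov field and fix $\lambda\in\Lambda$. We consider two cases.
\begin{itemize}
\item \emph{Wrapped case.} $M$ is convex, $\cA=\mathcal{W}_\lambda(M)$ and $Q=SH^*(M)$.
\item \emph{Compact case.} $M$ is closed or convex, $\cA=\mathcal{F}_\lambda(M)$ and $Q=QH^*(M)$.
\end{itemize}
The subscript $\lambda$ means that all objects have $m_0=\lambda$ (see \ref{setup}). In both cases there is an open-closed map $\OC:\HH_*(\cA)\to Q$ and a unital algebra homomorphism $c^*:QH^*(M)\to Q$, which is the identity in the compact case. Let $Q_\lambda\subset Q$ be the generalized $\lambda$-eigenspace of multiplication by $c^*c_1(TM)$. It is an algebra with its own unit $1_\lambda$.

\begin{theorem}[{Ritter--Smith \cite[Theorem 1.1]{RS}}]\label{main}
In either case, let $\cC\subset\cA$ be a full subcategory. If the image of $\HH_*(\cC)$ under $\OC$ contains an invertible element of $Q_\lambda$, then $\cC$ split-generates $\cA$.
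\end{theorem}

For an object $K$ of $\cA$, let $I_K\subset H^*\cA(K,K)$ be the set of endomorphisms which factor through a twisted complex over $\cC$. We allow inhomogeneous factors. Then $I_K$ is a two-sided ideal, and we will prove the following, where $\CO:Q\to H^*\cA(K,K)$ is the length zero closed-open map.

\begin{theorem}\label{factor}
$\CO(\OC(\alpha))\in I_K$ for all $\alpha\in\HH_*(\cC)$ and all objects $K$ of $\cA$.
\end{theorem}

Theorem \ref{main} follows because $\CO$ sends invertible elements of $Q_\lambda$ to invertible elements, and an ideal containing an invertible element contains the identity. In \cite[Sec.~8--9]{RS} the hypothesis is instead transported inside $Q$, by making $\HH_*(\cA)$ a $Q$-module and showing that $\OC$ is a module map with values in $Q_\lambda$. Those results have other uses, but the criterion does not need them.

\subsection{One slope versus two telescopes}
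The Cardy relation involves discs with two outputs. With linear Hamiltonians, the slope of the distinguished input $m$ of a Hochschild word $m\otimes a_k\otimes\cdots\otimes a_1$ must be shared between these outputs, compatibly with the Hochschild differential and with the continuation maps. To do this, \cite[Sec.~10]{RS} replaces the diagonal bimodule by a double telescope. The coproduct and the annuli then carry two families of moving auxiliary points.

We only need to treat one cycle at a time. Proposition \ref{slope} shows that every Hochschild class comes from a cycle of words decorated by integers
$$
0<v_0<v_1<\cdots<v_k<N,
$$
where $a_j$ is a Floer cochain of slope $v_j-v_{j-1}$ and $m$ is a Floer cochain of slope $N-v_k+v_0$. Here $N$ is the same for all the words, and the telescope variable $\q$ does not occur. The labels dictate the slopes of all outputs: a cut through the $j$-th boundary arc has slope $v_j$ on one side of $m$, and $N-v_j$ on the other. The discs and annuli then carry closed one-forms and no auxiliary points. The proof of Proposition \ref{slope} is a page of homological algebra, and it replaces all chain-level work with continuation maps.

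\subsection{Remarks on earlier work}
The discs with two outputs, the annuli and the twisted complex of Lemma \ref{twisted} are due to Abouzaid \cite{Ab}. For closed monotone manifolds his argument is carried out by Sheridan \cite[Sec.~2.11]{Sh}, whose treatment is essentially the one in \ref{cardycompact}. For general closed manifolds see \cite{AFOOO}. Lemma \ref{ksa} is due to Auroux, Kontsevich and Seidel \cite[Lemma 6.7]{Au}.

Our labelled words have two sources. The pair $(v_0,N-v_k)$ is the bigrading of the double telescope in \cite{RS}. Lemma \ref{forget} is a version, for the telescope, of the principle that Hochschild homology can be computed on a directed category of which the wrapped category is a localization. That description of the wrapped category is due to Abouzaid and Seidel, and the principle is used by Ganatra, Pardon and Shende \cite{GPS}, following Abouzaid and Ganatra, to define their open-closed map. Our contribution is to combine these into Proposition \ref{slope}, and to use it to reduce the wrapped criterion to a Cardy relation at one slope.

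\medskip\noindent\textbf{Remark about prerequisites.} From \cite{RS} we take only what is needed to state Theorem \ref{main}: the definitions of $\cA$, $Q$ and the chain map $\OC$. We use the standard transversality, compactness and gluing theory, in the form recalled in \ref{counting}.

\medskip\noindent\textbf{Remark about signs.} As in \cite{RS}, the ground field has characteristic zero. Gradings are taken modulo $2$, and $\pm$ denotes the Koszul and orientation signs of \cite{Se,Ab}. The one sign computation that we import is stated in \ref{cardywrapped}.

\section{Hochschild homology of a telescope}

\subsection{Conventions}
We write $\cA(X,Y)$ for the morphisms from $X$ to $Y$. The Hochschild complex $\CC_*(\cA)$ is spanned by words
$$
m\otimes a_k\otimes\cdots\otimes a_1,\qquad a_j\in\cA(X_{j-1},X_j),\quad m\in\cA(X_k,X_0),\quad k\geq0.
$$
Its differential $b$ applies $\mu^d$ to blocks of cyclically consecutive letters. If the block contains $m$, then its output is the new distinguished letter. Each term of $b$ deletes the objects interior to the block and keeps the others, in their original order.

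\subsection{Telescopes}
\begin{definition}\label{telescope}
An $A_\infty$-category $\cA$ over $\Lambda$ is a \emph{telescope} if its morphism spaces are
$$
\cA(X,Y)=\bigoplus_{w\geq1}\big(B_w(X,Y)\oplus\q B_w(X,Y)\big),
$$
where $\q B_w$ is a shifted copy of a finite-dimensional space $B_w$, and the following hold.
\begin{enumerate}[label={\rm(T\arabic*)}]
\item $\mu^d(B_{w_d},\ldots,B_{w_1})\subset B_w$, where $w=w_1+\cdots+w_d$.
\item If exactly one of these inputs is multiplied by $\q$, then the output lies in $\q B_w\oplus B_{w+1}$, except for one extra term $\pm y$ in $\mu^1(\q y)$.
\item There are cocycles $e_X\in B_1(X,X)$ which are cohomological units of $\cA$, and the inclusions induce isomorphisms
$$\varinjlim_w H^*B_w(X,Y)\cong H^*\cA(X,Y),$$
where the maps in the direct system are composition with $e_Y$.
\end{enumerate}
\end{definition}

We call $w$ the \emph{weight}. A full subcategory of a telescope is a telescope. In \ref{labelled}--\ref{pushing} we fix a telescope $\cC$.

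\subsection{Labelled words}\label{labelled}
A \emph{labelled word} is a word $m\otimes a_k\otimes\cdots\otimes a_1$ together with integers $0<v_0<\cdots<v_k$, attached to the objects $X_0,\ldots,X_k$, such that
$$
a_j\in B_{v_j-v_{j-1}}(X_{j-1},X_j)\qquad\text{for }j=1,\ldots,k.
$$
There is no condition on $m\in\cC(X_k,X_0)$. Let $P$ be the direct sum of these tensor products over all choices of objects and labels. We define $b$ on $P$ by the usual formula, where \emph{an object which is not deleted keeps its label}. This makes sense by (T1), and $b^2=0$ by the $A_\infty$-relations. Forgetting the labels gives a chain map
$$\pi:P\to\CC_*(\cC).$$

For $N\geq2$, let $U_N\subset P$ be the subspace
\begin{equation}\label{UN}
\boxed{U_N=\bigoplus B_{N-v_k+v_0}(X_k,X_0)\otimes B_{v_k-v_{k-1}}(X_{k-1},X_k)\otimes\cdots\otimes B_{v_1-v_0}(X_0,X_1)}
\end{equation}
where the sum is over $k\geq0$, objects $X_j$ of $\cC$, and labels $0<v_0<\cdots<v_k<N$. It is a subcomplex, by (T1). Its words contain no $\q$ and have total weight $N$.

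\begin{proposition}\label{slope}
Every class in $\HH_*(\cC)$ is represented by $\pi(x)$ for a cycle $x\in U_N$, for some $N$.
\end{proposition}

\subsection{Forgetting the labels}
\begin{lemma}\label{forget}
$\pi:P\to\CC_*(\cC)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Filter both complexes by the length $k$. The filtrations are bounded below and exhaustive, so it suffices to show that $\pi$ induces a quasi-isomorphism of the $E^1$-pages. These are obtained by replacing each tensor factor by its cohomology, so this is a statement about ordinary graded categories.

Let $\sA=H^*\cC$. Let $\sO$ be the category whose objects are pairs $(X,v)$ with $v\geq1$, and whose morphisms are
$$\sO\big((X,v),(Y,v')\big)=H^*B_{v'-v}(X,Y)\qquad\text{for }v<v',$$
together with multiples of formally adjoined identities. Forgetting $v$ gives a unital functor $\sO\to\sA$. For a right $\sO$-module $R$ and a left $\sO$-module $L$, consider the normalized bar complex
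$$
\mathrm{Bar}(R,L)=\bigoplus R(o_k)\otimes\sO(o_{k-1},o_k)\otimes\cdots\otimes\sO(o_0,o_1)\otimes L(o_0),
$$
summed over sequences of objects with strictly increasing labels. If $R=\sO(-,o)$ is representable, then the usual contraction shows that $\mathrm{Bar}(R,L)$ is a resolution of $L(o)$.

Now put
$$\Pi(Z,Y)=\mathrm{Bar}\big(\sA(-,Y),\sA(Z,-)\big).$$
This is a complex of free $\sA$-bimodules, and composition gives an augmentation $\Pi\to\sA$. By (T3) there is an isomorphism of right $\sO$-modules
$$
\sA(-,Y)\cong\varinjlim_n\ \sO\big(-,(Y,n)\big),
$$
where the maps are composition with $e_Y:(Y,n)\to(Y,n+1)$. So $\Pi(Z,Y)$ is a direct limit of resolutions of $\sA(Z,Y)$. The maps of the direct system induce the identity on $\sA(Z,Y)$, because $e_Y$ is the identity in $\sA$. Direct limits are exact, so $\Pi$ is a free resolution of the diagonal bimodule $\sA$.

Forgetting the labels maps $\Pi$ to the standard bar resolution of $\sA$, over the identity of $\sA$. Such a map between free resolutions is a homotopy equivalence. Tensoring it with $\sA$ over $\sA^{\mathrm{op}}\otimes\sA$ gives exactly the map of $E^1$-pages.
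\end{proof}

\subsection{Pushing a cycle to one slope}\label{pushing}
\begin{proof}[Proof of Proposition \ref{slope}]
By Lemma \ref{forget}, the class comes from a cycle $z\in P$. Write
$$P=\bigoplus_N\,(P_N\oplus\q P_N),$$
where $P_N$ is spanned by the labelled words of total weight $N$ without $\q$, and $\q P_N$ is obtained by replacing $m$ by $\q m$. By (T1) and (T2),
$$
b(P_N)\subset P_N,\qquad b(\q x)\in\pm x+\q P_N+P_{N+1}\quad\text{for each word }x\in P_N.
$$
In particular the component $\q P_N\to P_N$ of $b$ is an isomorphism.

Let $N$ be the lowest weight occurring in $z$. Subtract from $z$ the boundary of a suitable element of $\q P_N$, so that the $P_N$-component becomes zero. This alters only the components in $P_N$, $\q P_N$ and $P_{N+1}$. The $P_N$-component of the equation $bz=0$ now says that the $\q P_N$-component of $z$ is zero too. So we have raised the lowest weight, and any new term of higher weight lies in $P_{N+1}$.

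Repeating this step shows that, for every large $N$, the cycle $z$ is homologous to a cycle $x\in P_N$. No step introduces a new label, since $b$ only deletes labels. So if $N$ also exceeds all the labels in the original $z$, then $x\in U_N$.
\end{proof}

\subsection{Factoring through a twisted complex}\label{factoring}
Let $\cA$ be a telescope, $\cC\subset\cA$ a full subcategory, and $K$ an object of $\cA$. With the same range of summation as in \eqref{UN}, define
\begin{equation}\label{DN}
D_N=\bigoplus B_{N-v_k}(X_k,K)\otimes B_{v_k-v_{k-1}}(X_{k-1},X_k)\otimes\cdots\otimes B_{v_1-v_0}(X_0,X_1)\otimes B_{v_0}(K,X_0).
\end{equation}
The differential $\partial$ applies $\mu^d$ to consecutive blocks other than the whole word. Applying $\mu^{k+2}$ to the whole word gives a chain map
$$\mu:D_N\to B_N(K,K).$$

\noindent\textbf{Convention.} \emph{In the compact case $\cA$ is not a telescope, but it is cohomologically unital with finite-dimensional morphism spaces. There we put $B_0=\cA$, and take $N$ and all labels in \eqref{UN} and \eqref{DN} to be zero. Thus $U_0=\CC_*(\cC)$, and the conclusion of Proposition \ref{slope} is trivially true.}

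\begin{lemma}\label{twisted}
If $\xi\in D_N$ is a cycle, then $[\mu(\xi)]\in I_K$.
\end{lemma}
\begin{proof}
Define a right $\cA$-module
$$
T(Z)=\bigoplus B_{w_{k+1}}(X_k,K)\otimes B_{w_k}(X_{k-1},X_k)\otimes\cdots\otimes B_{w_1}(X_0,X_1)\otimes\cA(Z,X_0).
$$
Here the $X_j$ range over the finitely many objects of $\cC$ occurring in $\xi$, the length $k$ is at most the greatest length occurring in $\xi$, and $\sum w_j\leq N$. The structure maps are those of the bar construction: they apply $\mu^d$ to consecutive blocks, but never to a block containing both the first and the last factor. They preserve the three restrictions, by (T1). Applying $\mu^d$ to the whole word gives a module homomorphism $g:T\to\cA(-,K)$.

Filter $T$ by $k$. The filtration is finite, and each quotient is a finite sum of Yoneda modules $\cA(-,X_0)$ tensored with finite-dimensional complexes. So $T$ is quasi-isomorphic to the module of a twisted complex over $\cC$.

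Finally, $\xi$ is a cycle in $T(K)$. The Yoneda lemma \cite[Lemma 2.12]{Se} identifies $H^*T(K)$, naturally in $T$, with the cohomology of the complex of module maps $\cA(-,K)\to T$. So $\xi$ gives a morphism $f:K\to T$ with $g\circ f=\pm[\mu(\xi)]$.
\end{proof}

\section{Operations in monotone Floer theory}

\subsection{The categories and the open-closed map}\label{setup}
We recall what we need from the definitions in \cite[Sec.~3--6]{RS}. The manifold $(M^{2n},\omega)$ has $c_1(TM)$ positively proportional to $[\omega]$. If it is convex, then outside a compact set it is $\Sigma\times[1,\infty)$, with $\omega=d(R\theta)$ for a contact form $\theta$ on $\Sigma$.

Objects are monotone oriented spin Lagrangians. They are closed in the compact case. In the wrapped case they may also be conical at infinity, with $R\theta$ vanishing on them there. The weighted count of Maslov index $2$ discs through a generic point of $L$ is $m_0(L)\in\Lambda$, and we require $m_0(L)=\lambda$. Rank one local systems may be included. They only add holonomy factors to the counts below, and we suppress them.

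In the wrapped case one fixes a generic Hamiltonian $H\geq0$, linear in $R$ at infinity with small positive slope. For each integer $w\geq1$, the chords and orbits of $wH$ lie in a compact set. The morphism spaces are as in Definition \ref{telescope}, with
$$B_w(X,Y)=CF^*(X,Y;wH).$$
Up to signs, $\mu^1(\q y)=\q\,\mu^1y+\kappa y-y$, where $\kappa:B_w\to B_{w+1}$ is the continuation map. On inputs without $\q$, the map $\mu^d$ counts discs solving $(du-X_H\otimes\gamma)^{0,1}=0$ for a closed one-form $\gamma$, so weights add. A factor $\q$ on an input is either passed to the output, or used up while raising the output weight by one. Thus (T1) and (T2) hold by definition. We check (T3) in Lemma \ref{tqft}.

Symplectic cohomology is $\varinjlim HF^*(wH)$, computed by a similar telescope, with the pair-of-pants product. The map $c^*$ counts planes with an output of weight $1$ and a marked point on a locally finite cycle \cite{Ri1,Ri2}. On words without $\q$ of total weight $N$, the map $\OC$ takes values in $CF^*(NH)$. It counts discs with the input $m$ at $+1$, the inputs $a_j$ elsewhere on the boundary, and an output at $0$ whose asymptotic marker points to $+1$. The one-form is again closed.

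In the compact case the Floer data are compactly supported, and $0$ is a marked point instead of a puncture. Choose locally finite cycles $C_j$ representing a basis of $H^*(M)$, and compact cycles $C_j^\vee$ dual to them. The coefficient of $C_j$ in $\OC$ counts discs with $u(0)\in C_j^\vee$.

\subsection{Auxiliary data and moduli spaces}\label{counting}
Let $S$ be a connected Riemann surface with boundary, with strip-like and cylindrical ends marked as inputs or outputs, and with objects assigned to its boundary components. We count solutions $u:S\to M$ of
$$
(du-X_{\cK})^{0,1}=0,\qquad \cK=H\otimes\gamma+\cK',\qquad\gamma|_{\partial S}=0,\quad d\gamma\leq0.
$$
The almost complex structure $J$ is domain-dependent and of contact type at infinity. The one-form $\cK'$ takes values in functions supported in a fixed compact subset of $M$, and along $\partial S$ it vanishes on the Lagrangian boundary condition. On each end the data agree with the given Floer data (for $J$, asymptotically as in \cite{AS}), so $\gamma=w\,dt$ on an end of weight $w$. In the compact case $\gamma=0$. Solutions are weighted by $\pm t^{E_{\mathrm{top}}(u)}$, where $t$ is the Novikov variable and
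$$E_{\mathrm{top}}(u)=\int_S u^*\omega-d\big(\cK(u)\big).$$
This number is constant in families and additive under gluing.

The following standard facts apply to the families of domains used below; see \cite[Sec.~8--9]{Se}, \cite[Sec.~3, 7]{AS} and \cite[Sec.~2]{Sh}.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item \emph{Choices.} By de Rham theory, $\gamma$ exists when the total output weight is at least the total input weight. It is closed when the two are equal. The choices of $(\gamma,\cK')$ form a convex set, and those of $J$ a contractible one. So consistent data on the boundary strata of a family extend over the family: one glues near the strata and then patches. If the given data are regular, then so is a generic extension.
\item \emph{Compactness.} The integrated maximum principle \cite[Sec.~7.3]{AS} confines solutions to a compact set. It uses exactness only on the conical end. The geometric energy is at most $E_{\mathrm{top}}$ plus a constant, so Gromov compactness holds for bounded $E_{\mathrm{top}}$, and the counts converge in $\Lambda$.
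\item \emph{Bubbling.} Non-constant holomorphic discs have Maslov index at least $2$, and non-constant spheres have $c_1\geq1$. Deleting the bubbles from a limit therefore lowers the expected dimension by at least $2$, so there is no bubbling in moduli spaces of dimension at most $1$. Spheres at interior marked points or nodes are excluded in the usual way, by passing to simple spheres \cite[Ch.~6]{MS}. (The exception is the space of Floer strips modulo translation, where the disc bubbles cancel because all objects have the same $m_0$.)
\item \emph{Gluing.} The ends of a one-dimensional moduli space correspond to rigid solutions over the codimension one strata of the family, and to rigid solutions with one strip or cylinder broken off. Strata of higher codimension carry regular moduli spaces of negative dimension, which are empty.
\end{enumerate}
In particular, the operation on cohomology defined by a single surface is unchanged by deforming the surface and its data, and gluing surfaces composes operations.

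\subsection{Units and the closed-open map}
Let $e_K$ be the count of discs with boundary on $K$ and one output, which has weight $1$ in the wrapped case. Let $\CO$ count discs with boundary on $K$, an output at $-1$ and an input at $0$. In the wrapped case both have the same weight $w$, and the asymptotic marker at $0$ points to $+1$. This gives
$$\CO:CF^*(wH)\to B_w(K,K).$$
In the compact case $0$ is a marked point, constrained to lie on the input cycle.

\begin{lemma}\label{tqft}
The $e_K$ are cohomological units, and {\rm(T3)} holds in the wrapped case. The map $\CO$ induces a unital algebra homomorphism $Q\to H^*\cA(K,K)$.
\end{lemma}
\begin{proof}
Gluing the disc for $e_K$ to either input of $\mu^2$ gives a strip. So on cohomology, multiplication by $e_K$ on either side is the identity in the compact case, and is $\kappa$ in the wrapped case. The cohomology of the telescope is the direct limit along $\kappa$ \cite[Sec.~3.7]{AS}, which gives (T3).

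In the wrapped case each of the identities
$$
\CO\circ\kappa=\kappa\circ\CO,\qquad\CO(s\cdot s')=\CO(s)\cdot\CO(s'),\qquad\CO(c^*1)=e_K
$$
holds on cohomology because its two sides are defined by deformation equivalent glued surfaces. These are discs with one boundary output and with one, two and no interior inputs respectively.

In the compact case $\CO(1)=e_K$, since the constraint is vacuous. For the product, place two marked points at $\pm ir$ with $0<r<1$. As $r\to0$ they bubble off on a sphere, which gives $\CO$ of the quantum product. As $r\to1$ they break off on two discs, which gives the product of the images. (This is the usual argument, see \cite[Sec.~2]{Sh}; it applies to convex $M$ by (F2).)
\end{proof}

\subsection{The first Chern class}
\begin{lemma}\label{ksa}
$\CO(c^*c_1(TM))=\lambda\,e_K$ for every object $K$ of $\cA$.
\end{lemma}
\begin{proof}
The orientation of $K$ gives a nowhere zero section of $\Lambda^n_\C TM$ along $K$. Extend it to a section over $M$ transverse to zero. Its zero set $Z$ is a locally finite cycle dual to $c_1(TM)$ and disjoint from $K$. The intersection number of $Z$ with a disc bounded by $K$ is half the Maslov index of that disc.

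Take generic data on the disc defining $e_K$, with output at $-1$, such that near $+1$ we have $\cK=0$ and $J$ is a fixed structure computing $m_0(K)$. Consider the one-dimensional space of pairs $(\tau,u)$, where $\tau\in[0,1)$ and $u$ is a solution with $u(\tau)\in Z$. Such $u$ have index $2$. The boundary at $\tau=0$ represents $\CO(c^*[Z])$; in the wrapped case this follows by gluing in the plane which defines $c^*$. Breaking at the output contributes a coboundary. There is no bubbling while $\tau$ stays away from $1$, by (F3).

Suppose $\tau\to1$. Since $Z\cap K=\emptyset$, a non-constant bubble must form at $+1$. By the index count there is just one bubble, it has Maslov index $2$, and the main component $u_0$ is a rigid solution counted by $e_K$. The bubble is a disc, because spheres with $c_1=1$ sweep out a set of codimension $2$, which misses the generic points $u_0(1)$. It passes through $u_0(1)$ and has an interior point marked on $Z$. Conversely, each such configuration glues to exactly one end \cite{Oh,Au}.

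Each Maslov index $2$ disc meets $Z$ algebraically once. So for each $u_0$ the weighted count of these marked bubbles is $m_0(K)=\lambda$, and the ends at $\tau=1$ contribute $\lambda e_K$.
\end{proof}

\section{The coproduct at a fixed slope}\label{coproduct}

From now on we fix $K$, a full subcategory $\cC$ with finitely many objects, and $N$. The Convention in \ref{factoring} lets us treat both cases together.

\subsection{Discs with two outputs}
Let $x=m\otimes a_k\otimes\cdots\otimes a_1$ be a labelled word in $U_N$, and let $0\leq r\leq s\leq k$. Consider discs whose boundary punctures are, in cyclic order,
$$
y,\ a_r,\ldots,a_1,\ m,\ a_k,\ldots,a_{s+1},\ y'.
$$
The punctures $y$ and $y'$ are outputs, and the arc between them lies on $K$. We give them the weights
$$
\boxed{y\in B_{v_r}(K,X_r)\qquad\qquad y'\in B_{N-v_s}(X_s,K)}
$$
In the wrapped case these weights are positive. The total input weight is
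$$(v_r-v_0)+(N-v_k+v_0)+(v_k-v_s)=v_r+(N-v_s),$$
which is the total output weight, so $\gamma$ is closed.

A codimension one degeneration splits the disc in two. There are three types.
\begin{enumerate}
\item A block of inputs, possibly containing $m$, breaks off.
\item The inputs $a_r,\ldots,a_{r'+1}$ break off together with $y$. The node has weight $v_{r'}$.
\item The inputs $a_{s'},\ldots,a_{s+1}$ break off together with $y'$. The node has weight $N-v_{s'}$.
\end{enumerate}
In each type, one component is a disc defining some $\mu^d$ on inputs without $\q$. The other is a disc with two outputs and fewer inputs, \emph{and its weights are given by the same rule}. This is because the surviving objects keep their labels.

So by (F1) we can choose regular data by induction on the number of inputs, depending only on $N$ and on the objects and labels along the boundary of the disc. On the $\mu^d$-components we use the data which define $\cA$. Write the resulting count as $\sum y\otimes y'$, and define
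$$
\Delta:U_N\to D_N,\qquad\Delta(x)=\sum_{0\leq r\leq s\leq k}\ \sum\pm\,y'\otimes a_s\otimes\cdots\otimes a_{r+1}\otimes y.
$$

\begin{lemma}\label{chainmap}
$\Delta$ is a chain map.
\end{lemma}
\begin{proof}
The terms of $\Delta(bx)$ in which the output of $\mu^d$ is not fed into the disc match the terms of $\partial\Delta(x)$ in which $\mu^d$ involves neither $y$ nor $y'$. The other terms of $\Delta(bx)$ count the ends of type (1) of the one-dimensional moduli spaces. The other terms of $\partial\Delta(x)$ count the ends of types (2) and (3). Here the breaking of a strip is included as the case $d=1$. By (F4) these are all the ends.
\end{proof}

\section{The generation criterion}

\subsection{The family of annuli}
Let $\cN_k$ be the $(k+1)$-dimensional space of annuli $\{1\leq|z|\leq\rho\}$, with $1<\rho<\infty$, decorated as follows. There is an output at $-1$ and an input $m$ at $+\rho$. There are $k$ further inputs $a_1,\ldots,a_k$ on the outer circle, ordered as for $\OC$.

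\begin{lemma}\label{annuli}
The codimension one strata in the stable compactification of $\cN_k$ are as follows.
\begin{enumerate}[label={\rm(\roman*)}]
\item A block of cyclically consecutive inputs breaks off on a disc.
\item $\rho=\infty$: a disc defining $\OC$ and a disc defining $\CO$ are joined at their centres.
\item $\rho=1$: for some $0\leq r\leq s\leq k$, a disc as in Section \ref{coproduct} is joined along $y$ and $y'$ to a disc with inputs $y',a_s,\ldots,a_{r+1},y$ and one output.
\end{enumerate}
In every boundary stratum, each component is an annulus with fewer inputs or a disc of one of these kinds.
\end{lemma}
\begin{proof}
Collisions of inputs produce disc bubbles, and each bubble lowers the dimension by one. This gives (i). As $\rho\to\infty$ the core circle is pinched, which gives (ii). The positions of $m$ and of the output fix the gluing angle, so $1/\rho$ is a collar coordinate.

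For $\rho\to1$, identify the annulus with $(\R/\ell\Z)\times[0,1]$, where $\ell=2\pi/\log\rho\to\infty$. Then $m$ and the output have first coordinates $0$ and $\ell/2$. Along a subsequence, the $k+2$ punctures fall into $c$ clusters, where distances within a cluster stay bounded and distances between clusters diverge. We have $c\geq2$, since $m$ and the output lie in different clusters. The limit is a cyclic chain of $c$ strips, each taken up to translation. Without further collisions this stratum has dimension $k+2-c$, hence codimension $c-1$. The case $c=2$ is (iii).

A point of (iii) records the positions of the punctures relative to $m$ in one cluster, and relative to the output in the other. Together with any large $\ell$, this determines exactly one annulus. So $1/\ell$ is a collar coordinate.
\end{proof}

\subsection{The Cardy relation in the wrapped case}\label{cardywrapped}
\begin{proposition}\label{cardy}
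For every cycle $x\in U_N$,
$$
\boxed{\CO\big(\OC[\pi x]\big)=\pm[\mu(\Delta x)]\in H^*\cA(K,K)}
$$
\end{proposition}
\begin{proof}[Proof in the wrapped case]
Given a labelled word in $U_N$, put the objects $X_j$ on the outer boundary of the annuli in $\cN_k$ and put $K$ on the inner boundary. The inputs have the weights of the letters, and the output has weight $N$. So $\gamma$ is closed.

Next we give weights to the nodes. In (i) the weight is the sum over the block, and in (ii) it is $N$. At $\rho=1$, the chain of strips consists of two paths from $m$ to the output, which we direct away from $m$. A node between $K$ and $X_j$ gets weight $v_j$ if it lies on the path leaving $m$ on the side of $X_0$. It gets weight $N-v_j$ if it lies on the other path. The strip containing $m$ then has the weights of Section \ref{coproduct}. Every other strip has one output, whose weight is the sum of the weights of its inputs. For instance, on the last strip
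$$v_r+(v_s-v_r)+(N-v_s)=N.$$

Thus each disc in a boundary stratum is one of those already used for $\mu^d$, $\OC$, $\CO$ or $\Delta$, and it has regular data. These data are consistent under further degeneration. By (F1) and induction on $k$, they extend to regular data on $\cN_k$ for each choice of objects and labels.

Let $h:U_N\to B_N(K,K)$ count the rigid solutions. By (F4) and Lemma \ref{annuli}, the ends of the one-dimensional moduli spaces are as follows.
\begin{itemize}
\item Strata (i), and strips breaking at the inputs, give $h\circ b$.
\item Strips breaking at the output give $\mu^1\circ h$.
\item Stratum (ii) gives $\CO\circ\OC\circ\pi$, which passes through $CF^*(NH)$.
\item Strata (iii) give $\mu\circ\Delta$. Both neck lengths are determined by $\ell$, so each rigid broken solution gives exactly one end.
\end{itemize}
Therefore
\begin{equation}\label{homotopy}
\CO\circ\OC\circ\pi-\varepsilon\,\mu\circ\Delta=\pm\,\mu^1\circ h\pm h\circ b
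\end{equation}
for a sign $\varepsilon$ which does not depend on the word. Now evaluate on $x$.
\end{proof}

\noindent\textbf{Technical Remark about signs.} \emph{Orient the families of domains as in \cite[Appendix C]{Ab}, and use the signs of \cite{Ab} in the definitions of $\Delta$ and $h$. The comparison of boundary and product orientations in \cite[Sec.~4 and Lemma 6.8]{Ab} then gives Lemma \ref{chainmap} and \eqref{homotopy} with signs, with $\varepsilon=(-1)^{n(n+1)/2}$. This is a computation with determinant lines, depending only on the domains, on $n$ and on the parities of the asymptotics. It does not involve the weights or the labels. Nor is it affected by changing the Maslov index by an even number, which amounts to gluing in a complex-linear operator on a sphere. We do not need the value of $\varepsilon$.}

\subsection{The Cardy relation in the compact case}\label{cardycompact}
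\begin{proof}[Proof of Proposition \ref{cardy} in the compact case]
We use the same annuli, with all weights zero. Only stratum (ii) changes. On cohomology, $\OC$ and $\CO$ are independent of the data on their discs. So we may assume that near the centre $\cK=0$ and $J$ is one fixed generic structure. Stratum (ii) then consists of pairs $(u_1,u_2)$ of solutions on the two discs with $u_1(0)=u_2(0)$. Equation \eqref{homotopy} holds with $\CO\circ\OC$ replaced by the count of these pairs.

On the other hand, $\CO\circ\OC$ counts the pairs for which $(u_1(0),u_2(0))$ lies on $\sum_j\pm C_j^\vee\times C_j$. This locally finite cycle in $M\times M$ is homologous to the diagonal, since the two have the same intersection number with every product of compact cycles. Choose a generic locally finite chain bounding the difference. Counting the pairs for which $(u_1(0),u_2(0))$ lies on this chain gives a chain homotopy between the two counts. By (F2), only a compact part of the chain is ever met.
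\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{factor}]
A Hochschild cycle involves finitely many objects, so we may assume that $\cC$ has finitely many. By Proposition \ref{slope}, which is trivial in the compact case, $\alpha=[\pi x]$ for a cycle $x\in U_N$. By Lemma \ref{chainmap}, $\Delta x$ is a cycle in $D_N$. By Proposition \ref{cardy} and Lemma \ref{twisted},
$$\CO(\OC(\alpha))=\pm[\mu(\Delta x)]\in I_K.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $c_1=c_1(TM)$. Since $QH^*(M)$ is finite-dimensional, $c_1$ is a root of a polynomial $(\zeta-\lambda)^a\,p(\zeta)$ with $a\geq1$ and $p(\lambda)\neq0$. Choose a polynomial $\phi$ with $\phi\equiv1$ modulo $(\zeta-\lambda)^a$ and $\phi\equiv0$ modulo $p$. Multiplication by $c^*\phi(c_1)$ projects $Q$ onto $Q_\lambda$, so $1_\lambda=c^*\phi(c_1)$. For any object $K$ of $\cA$, Lemmas \ref{tqft} and \ref{ksa} give
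$$\CO(1_\lambda)=\phi(\lambda)\,e_K=e_K.$$

By hypothesis there are $\alpha\in\HH_*(\cC)$ and $\sigma\in Q_\lambda$ with $\OC(\alpha)\cdot\sigma=1_\lambda$. Since $I_K$ is an ideal, Theorem \ref{factor} gives
$$
e_K=\CO(\OC(\alpha))\cdot\CO(\sigma)\in I_K.
$$
So $e_K=g\circ f$ for morphisms $f:K\to T$ and $g:T\to K$, where $T$ is a twisted complex over $\cC$. Splitting $f$ and $g$ into even and odd parts, we get $e_K=g_0f_0+g_1f_1$. Hence $K$ is a direct summand of $T\oplus T[1]$. As $K$ was arbitrary, $\cC$ split-generates $\cA$.
\end{proof}

\noindent\textbf{Remark.} \emph{The proof only uses that $1_\lambda$ lies in the ideal of $Q$ generated by $\OC(\HH_*(\cC))$. In particular, it is enough that the $Q_\lambda$-component of some $\OC(\alpha)$ be invertible, and one need not know that its other components vanish.}

\begin{thebibliography}{99}

\bibitem{Ab} M.~Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. Inst. Hautes \'Etudes Sci. 112 (2010), 191--240.

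\bibitem{AFOOO} M.~Abouzaid, K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

\bibitem{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010), 627--718.

\bibitem{Au} D.~Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. 1 (2007), 51--91.

\bibitem{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. Inst. Hautes \'Etudes Sci. 131 (2020), 73--200.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{Oh} Y.-G.~Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. 46 (1993), 949--993; Addendum, 48 (1995), 1299--1302.

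\bibitem{Ri1} A.~F.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013), 391--489.

\bibitem{Ri2} A.~F.~Ritter, \emph{Floer theory for negative line bundles via Gromov--Witten invariants}, Adv. Math. 262 (2014), 1035--1106.

\bibitem{RS} A.~F.~Ritter and I.~Smith, \emph{The monotone wrapped Fukaya category and the open-closed string map}, Selecta Math. (N.S.) 23 (2017), 533--642; arXiv:1201.5880.

\bibitem{Se} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Sh} N.~Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. Inst. Hautes \'Etudes Sci. 124 (2016), 165--317.

\end{thebibliography}

\end{document}
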